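\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The Twistless Tori of the Hamiltonian Hopf Bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the integrable normal form of the Hamiltonian Hopf bifurcation the twist is known to vanish close to the focus-focus point and on two periodic orbits. We find all twistless tori in a neighbourhood that does not shrink at the bifurcation, for both signs of the nonlinearity and for arbitrary analytic higher order terms with the circle symmetry. They occur only on the unstable side of the supercritical bifurcation. There is exactly one for each non-zero energy between those of the two twistless periodic orbits, and none for any other energy. The limiting shape of the twistless curve is given explicitly. We also show that Kolmogorov's condition holds on every torus. Finally we drop integrability and prove that, as the bifurcation is approached, a proportion tending to one of the energies in this interval carries a twistless KAM torus. This applies to $L_4$ in the restricted three body problem just above Routh's mass ratio.
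\end{abstract}

\section{Introduction}

The motion near an equilibrium of a Hamiltonian system with two degrees of freedom is organised by invariant tori, and their fate under perturbation depends on how their frequencies vary. This is most delicate when the equilibrium changes stability. In the Hamiltonian Hopf bifurcation two pairs of imaginary eigenvalues collide and leave the imaginary axis. The normal form has a circle symmetry and is therefore integrable \cite{Sok,vdM}. The twist of one of its tori is the derivative of the rotation number at fixed energy. The isoenergetic condition of KAM theory asks for non-zero twist, while Kolmogorov's condition asks for a non-degenerate frequency map.

Perturbing a twistless torus leads to reconnection and to meandering curves \cite{HH,Simo}; see \cite{KKP} for recent work. The persistence of Diophantine twistless tori in families was established in \cite{DL,GHL}. Dullin and Ivanov \cite{DI} discovered that the twist vanishes in the Hopf bifurcation. For the quartic normal form with compact fibres they found a twistless curve through the focus-focus point, and two twistless periodic orbits. They expected the curve to end on these orbits, but did not prove it. Dullin and V\~u Ng\d{o}c \cite{DV} showed that near any focus-focus point with non-real eigenvalues there is a single twistless curve and that Kolmogorov's condition holds there; for the latter see also \cite{Zung,Rink}. These results are local, and their domain shrinks to nothing at the bifurcation.

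Global results are known for pure quartic potentials. Georgiev \cite{Geo} proved Kolmogorov's condition for the champagne bottle and studied its twist. That system has real eigenvalues, and its twistless curve differs from the one considered here. Gallay and H\u{a}r\u{a}gu\c{s} \cite{GH} studied the period and the phase increment for the same potentials, and observed that the period of the champagne bottle is not monotone in the energy. Twistless tori near $L_4$ were found numerically, and from a truncated normal form, for mass ratios well below Routh's value \cite{DW}.

In this paper we determine the whole twistless set, uniformly in the bifurcation parameter and with all higher order terms included (Theorem~\ref{th:twist}). It is empty except on the unstable side of the supercritical bifurcation. There it consists of two arcs, which join the focus-focus point to the two twistless periodic orbits and meet each energy level at most once. We then show that Kolmogorov's condition never fails (Theorem~\ref{th:kol}). The last result (Theorem~\ref{th:kam}) needs no symmetry: every analytic supercritical Hopf bifurcation has twistless periodic orbits and a Cantor family of twistless KAM tori.

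The next two sections recall the reduction, in the notation of \cite{DI}, and extend it to general higher order terms. The new step comes in Sections~\ref{sec:rot} and~\ref{sec:mean}, where the twist is written as an average against a positive measure. Its sign and monotonicity then follow from elementary inequalities, which remain valid up to the singular fibres. The three theorems are derived in the remaining sections, and one error estimate is left to the appendix.

\section{Hopf Normal Form}

In canonical coordinates $(q,p)\in\R^4$ put
\[
\Gamma_1=q_1p_2-q_2p_1,\quad \Gamma_2=\tfrac12|p|^2,\quad \Gamma_3=\tfrac12|q|^2,\quad \Gamma_4=q\cdot p .
\]
These are the invariants of the circle action generated by $J=\Gamma_1$, and they satisfy $\Gamma_1^2+\Gamma_4^2=4\Gamma_2\Gamma_3$. We consider
\begin{equation}\label{H}
H=\omega\Gamma_1+\Gamma_2+\delta\Gamma_3+R(\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4;\delta).
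\end{equation}
Here $\omega=\omega(\delta)$ and $R$ are real analytic, $\omega(0)\neq0$, and $R$ has no constant or linear terms in the $\Gamma_i$. The coefficient of $\Gamma_3^2$ in $R$ at $\delta=0$ is $2D\ne0$. The bifurcation is supercritical for $D>0$ and subcritical for $D<0$. Reversing the signs of $q_2,p_2$ if necessary, we assume $\omega>0$. For $\delta=-\alpha^2<0$ the origin is a focus-focus point with eigenvalues $\pm\alpha\pm\imag\omega$. The computations in \cite{DI} concern $R=C\Gamma_1^2+2B\Gamma_1\Gamma_3+2D\Gamma_3^2$ with $D>0$.

Denote the values of $H$ and $J$ by $h$ and $j$, and let $k=h-\omega j$. Throughout,
\[
|h|,|j|<\rho_0,\qquad |\delta|<\delta_0,
\]
where first $\rho_0$ and then $\delta_0$ is chosen small. Implied constants are uniform in this box, and $x\asymp y$ means that $x=O(y)$ and $y=O(x)$.

Write $z=\Gamma_3$ and $w=\Gamma_4$, and solve $H=h$ for $\Gamma_2=\psi(z,w)$. The reduced orbits are given by $w^2+j^2=4z\psi$. By the Weierstrass preparation theorem in $w$,
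\[
w^2+j^2-4z\psi=U\cdot\big((w-w_0)^2-Q\big),
\]
where $U$ is a unit and $w_0,Q$ are analytic in $(z,h,j,\delta)$. At $z=0$ we have $U=1$, $w_0=0$ and $Q=-j^2$. Hence
\begin{equation}\label{Q}
Q=4z\phi-j^2
\end{equation}
with $\phi$ analytic. If $R$ does not involve $\Gamma_4$, then simply $\phi=\psi$.

Differentiating the factorisation at $w=w_0$ gives $2w_0=4z\psi_w-U_wQ$, so that $w_0=O(|z|(|h|+|j|+|z|))$. Evaluating it there gives $UQ=4z\psi-w_0^2-j^2$. With (\ref{H}) it follows that
\begin{equation}\label{phi}
\phi=k-\delta z-2Dz^2+O\big(h^2+j^2+|z|(|h|+|j|)+|\delta|z^2+|z|^3\big).
\end{equation}
Nothing else about the higher order terms will be used.

\section{Energy-Momentum Map}

Applying the preparation theorem again, now in $z$, gives
\[
Q=-8D\,u\,P,\qquad P=z^3-e_1z^2+e_2z-e_3 .
\]
The function $u$ is analytic and equals $1$ at the origin. The $e_i$ are analytic in $(h,j,\delta)$ and vanish at the origin. A bounded reduced orbit lies over an interval $[a,b]\subset[0,\infty)$ between two roots of $P$. Call the third root $c$. Since $8Du(0)e_3=-j^2$, the roots are ordered as
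\begin{equation}\label{order}
c\le0\le a\le b\quad(D>0),\qquad\quad 0\le a\le b\le c\quad(D<0).
\end{equation}
The Liouville tori near the origin correspond to three distinct roots. The elliptic relative equilibria, which are periodic orbits of $H$, correspond to $0<a=b\neq c$. From now on we assume (\ref{order}) with $c\notin[a,b]$.

The natural small parameter is $\eps>0$ defined by
\[
\eps^2=\max(|a|,|b|,|c|).
\]
Comparing the two expressions for $Q$ at $z=0$ gives $j=O(\eps^3)$, $\phi(0)=O(\eps^4)$ and $\phi_z(0)=O(\eps^2)$. By (\ref{phi}) then $h=O(\eps^3)$, $k=O(\eps^4)$ and $\delta=O(\eps^2)$. More precisely,
\begin{equation}\label{ei}
2De_1=-\delta+O(\eps^3),\quad 2De_2=-k+O(\eps^6),\quad 8De_3=-j^2(1+O(\eps^2)).
\end{equation}

\section{Rotation Number}\label{sec:rot}

In polar coordinates $p\cdot\dee q=(w/2z)\,\dee z+j\,\dee\varphi$. For $j\neq0$ the actions are therefore $j$ and
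\[
I(h,j)=\frac1{4\pi}\oint\frac{\sqrt Q}{z}\,\dee z .
\]
The contour surrounds $[a,b]$ but not $0$ or $c$, and is oriented so that $\oint=2\int_a^b$. The rotation number is $W=-I_j$, and the twist is
\[
\T=\partial_jW=-I_{jj},
\]
with derivatives taken at fixed $h$. On either side of $j=0$ the function $I$ differs from a smooth action by an integer multiple of $j$. Formulas for its second derivatives therefore extend to $j=0$ by continuity. The twist of an elliptic relative equilibrium is the limit of $\T$, which is its first Birkhoff coefficient up to a non-zero factor.

For any two linear coordinates $\lambda,\mu$ in the $(h,j)$ plane,
\begin{equation}\label{G}
I_{\lambda\mu}=-\frac1\pi\oint\frac{G_{\lambda\mu}}{Q^{3/2}}\,\dee z,\qquad
G_{\lambda\mu}=\frac{Q_\lambda Q_\mu-2QQ_{\lambda\mu}}{16z}.
\end{equation}
Because $Q(0)=-j^2$, the numerator vanishes at $z=0$ and $G_{\lambda\mu}$ is analytic. In particular
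\begin{equation}\label{Gjj}
G_{jj}=z\phi_j^2-j\phi_j+\phi-\tfrac12Q\phi_{jj}.
\end{equation}

We remove the singular kernel by integration by parts, as is customary for period functions \cite{CW}. Let $S=(z-a)(b-z)$, and let $\sigma$ be the probability measure on $[a,b]$ with density proportional to $\sqrt S$. From $(\sqrt S)''=-\frac14(b-a)^2S^{-3/2}$ and $\int_a^b\sqrt S\,\dee z=\frac\pi8(b-a)^2$ we get, for analytic $F$,
\begin{equation}\label{parts}
\oint FS^{-3/2}\,\dee z=-\pi\int F''\,\dee\sigma .
\end{equation}
Let $y=|z-c|$ on $[a,b]$, so that $Q=8|D|\,u\,y\,S$. Denote by $\av{\cdot}$ the average with respect to the measure $y^{-7/2}\dee\sigma$, normalised to mass one. Define
\begin{equation}\label{Lambda}
\Lambda f=\frac{\oint f\,(yS)^{-3/2}\dee z}{\oint(yS)^{-3/2}\dee z}
=\big\langle f-\tfrac45\,yf_y+\tfrac4{15}\,y^2f_{yy}\big\rangle ,
\end{equation}
where the second equality is (\ref{parts}). Then (\ref{G}) becomes
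\begin{equation}\label{Ilm}
I_{\lambda\mu}=M\,\Lambda\big(G_{\lambda\mu}u^{-3/2}\big),\qquad
M=\tfrac{15}4(8|D|)^{-3/2}\int y^{-7/2}\dee\sigma>0 .
\end{equation}
Since $yS=\mp P$, the first form of (\ref{Lambda}) shows that $\Lambda f$ is analytic in the parameters, also at $a=b$.

By (\ref{phi}) and (\ref{Gjj}), $G_{jj}=\omega^2z+O(z^2)$ at $h=j=\delta=0$. We can therefore write
\[
G_{jj}u^{-3/2}=f_1\cdot\big(\kappa+z+z^2\chi(z)\big),\qquad f_1>0,\qquad \kappa=O(|j|+|\phi(0)|),
\]
where $f_1$, $\kappa$ and $\chi$ are analytic in all their arguments. The result is
\begin{equation}\label{Z}
\T=-Mf_1Z,\qquad Z=\zeta+\kappa+\Lambda(z^2\chi),\qquad \zeta=\Lambda z .
\end{equation}
The leading term is
\[
\zeta=c+\beta\,\operatorname{sign}D,\qquad \beta=\Lambda y=\tfrac15\av y .
\]
It depends on the three roots only.

\section{Mean Value Estimates}\label{sec:mean}

Let $[y_-,y_+]$ be the range of $y$, so that $S=(y-y_-)(y_+-y)$. Then $\beta$ is a homogeneous function of degree one of $y_-$ and $y_+$. The integral of the derivative of $y^{-5/2}S^{3/2}$ over $[y_-,y_+]$ vanishes, and this reads
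\begin{equation}\label{moment}
\av{y^2}+10\beta(y_-+y_+)=5y_-y_+ .
\end{equation}
Together with $\av y\ge y_-$ it gives
\begin{equation}\label{beta}
\tfrac15y_-\le\beta<\tfrac12y_-,\qquad \av{y^2}<5y_-y_+ .
\end{equation}

Next we differentiate with respect to the end points. The derivative of $\av F$ is the covariance of $F$ with the logarithmic derivative of the density, which is $1/(2(y_\pm-y))$. In terms of two independent variables $y,y'$ this is
\begin{equation}\label{cov}
\frac{\partial\av F}{\partial y_\pm}=\frac14\avv{\frac{(F(y)-F(y'))(y-y')}{(y_\pm-y)(y_\pm-y')}} .
\end{equation}
Taking $F=y$ shows that $\beta_\pm=\partial\beta/\partial y_\pm$ are positive, and that
\[
\beta_--\beta_+=\frac{y_+-y_-}{20}\avv{\frac{(y-y')^2\,(y_-+y_+-y-y')}{S(y)S(y')}} .
\]
Consider the reflection $(y,y')\mapsto(y_-+y_+-y',\,y_-+y_+-y)$. It preserves $\sigma\times\sigma$ and changes the sign of the integrand. Where the integrand is positive, the reflection increases both variables and so decreases the weight $(yy')^{-7/2}$. Hence $\beta_-\ge\beta_+$.

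Euler's relation $y_-\beta_-+y_+\beta_+=\beta$ and (\ref{beta}) give $\beta_-+\beta_+<\frac12$. Altogether
\begin{equation}\label{betapm}
0<\beta_+\le\beta_-,\qquad 1-\beta_--2\beta_+>\tfrac14 .
\end{equation}

\section{The Curve of Vanishing Twist}\label{sec:curve}

{\em The case $D<0$.} Here $c=\eps^2$ and $y_-\le c$, so that $\zeta>\eps^2/2$ by (\ref{beta}). Since $Z-\zeta=O(\eps^3)$, we have $Z>0$ and the twist never vanishes.

\medskip
{\em The case $D>0$.} Now $y_-=a+|c|$ and $y_+=b+|c|$, with $\eps^2\le y_+\le2\eps^2$. Near the focus-focus point $y_-$ is much smaller than $\eps^2$, so we must keep track of it in the error terms.

Every monomial of $e_2$ contains $a$ or $c$, and $|e_3|\le y_-^2\eps^2$. Hence
\begin{equation}\label{small}
j=O(\eps y_-),\qquad \phi(0)=O(\eps^2y_-),\qquad k=O(\eps^2y_-).
\end{equation}
As $0\le z\le y$, (\ref{Lambda}) and (\ref{beta}) give $\Lambda(z^2\chi)=O(\av{y^2})=O(\eps^2y_-)$. Thus
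\begin{equation}\label{Zapprox}
Z=\beta-|c|+O(\eps y_-).
\end{equation}
We draw three conclusions.

First suppose that $Z\ge0$. Then $|c|\le(\frac12+O(\eps))y_-$, so that $|c|\le a+O(\eps^3)$ and $e_1\ge\eps^2-O(\eps^3)$. By (\ref{ei}) we get $-\delta\ge D\eps^2$. Therefore
\begin{equation}\label{first}
Z\ge0\quad\Rightarrow\quad\delta=-\alpha^2<0\ \text{ and }\ \eps\asymp\alpha .
\end{equation}
In particular the twist does not vanish for $\delta\ge0$.

Secondly suppose that $|Z|\le y_-/50$. By (\ref{beta}) and (\ref{Zapprox}),
\begin{equation}\label{ac}
|c|\ge y_-/6,\qquad a\ge y_-/3 .
\end{equation}
Then $b\asymp\eps^2$, and (\ref{ei}) gives $|j|\asymp\eps y_-$. Comparing with (\ref{small}),
\begin{equation}\label{second}
h=\omega j\,(1+O(\eps))\neq0 .
\end{equation}

Thirdly, under the same assumption, we differentiate $Z$ along the energy level. Let $a<b$, and denote $\partial_j$ by a dot. The roots move according to
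\[
\dot c=-\frac{\dot P(c)}{y_-y_+},\qquad \dot a=\frac{\dot P(a)}{y_-(b-a)},\qquad \dot b=\dot e_1-\dot a-\dot c ,
\]
where $\dot P(z)=-\dot e_1z^2+\dot e_2z-\dot e_3$. For a function $\Phi(a,b,c)$ this gives
\begin{equation}\label{var}
\dot\Phi=(\Phi_b-\Phi_c)\frac{\dot P(c)}{y_-y_+}+\frac{\Phi_a-\Phi_b}{b-a}\,\frac{\dot P(a)}{y_-}+\Phi_b\,\dot e_1 .
\end{equation}
The $e_i$ are analytic, and comparing coefficients in $Q=-8DuP$ shows that $\dot e_1=O(1)$, $\dot e_2=\omega/2D+O(\eps^2)$ and $\dot e_3=O(j)$. By (\ref{small}) and (\ref{ac}),
\begin{equation}\label{Pdot}
\dot P(z)=\frac{\omega z}{2D}\,(1+O(\eps))\qquad\text{for } z=a \text{ and } z=c .
\end{equation}

For $\Phi=\zeta$ we have $\Phi_a=\beta_-$, $\Phi_b=\beta_+$ and $\Phi_c=1-\beta_--\beta_+$. By (\ref{betapm}) the first term of (\ref{var}) is at least $(1-O(\eps))\,\omega/(48Dy_+)$, and the second is non-negative. The third term and $\dot\kappa$ are bounded. The appendix shows that the derivative of $\Lambda(z^2\chi)$ is bounded too. Therefore
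\begin{equation}\label{third}
Z=0\quad\Rightarrow\quad\partial_jZ\ge\frac{\omega}{100D\eps^2}>0 .
\end{equation}
The estimate was derived whenever $|Z|\le y_-/50$, so by continuity it also holds at $a=b$.

\medskip
{\em Energy levels.} By (\ref{second}) there is no twistless torus with $h=0$. Fix $h\neq0$. The values of $j$ that belong to tori form an open set. At a boundary point two roots coincide. A double root at $0$ forces $j=\phi(0)=0$ and hence $h=0$, so we must have $a=b>0$.

At such a point $j=O(\eps a)$ by (\ref{ei}), and the local maximum of $Q$ has $j$-derivative
\[
4a\phi_j-2j=-4\omega a\,(1+O(\eps))<0 .
\]
So the tori always lie on the side of smaller $j$. Hence the set is empty or an interval $(-\rho_0,j_e)$, where either $j_e$ is a relative equilibrium or $j_e=\rho_0$.

By (\ref{first}), $Z$ is negative unless $j=O(\alpha^3)$. By (\ref{third}) it can cross zero only upwards. Consequently the level contains at most one twistless torus. It contains one exactly when it ends in a relative equilibrium with $Z>0$.

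\medskip
{\em Periodic orbits.} It remains to find these relative equilibria. Put
\[
z=\alpha^2\hat z,\qquad j=\alpha^3\hat j,\qquad k=\alpha^4\hat k .
\]
By (\ref{first}) only a bounded region of the new variables matters. There
\[
\alpha^{-6}Q=-8D\hat z^3+4\hat z^2+4\hat k\hat z-\hat j^2+O(\alpha),\qquad \alpha^{-2}Z=\hat\zeta+O(\alpha),
\]
and both sides are analytic in $\alpha$. At $\alpha=0$ the relative equilibria are parametrised by $s\in\R$:
\begin{equation}\label{rel}
\hat c=-\frac{s^2}{2D},\quad \hat a=\hat b=\frac{1+s^2}{4D},\quad \hat j=\frac{s(1+s^2)}{2D},\quad
\hat\zeta=\frac{\hat a+4\hat c}5=\frac{1-7s^2}{20D}.
\end{equation}
This family is a graph over $\hat j$. The equations $Q=Q_z=0$ are non-degenerate in $(\hat k,\hat z)$, so for small $\alpha$ the family is $C^1$-close to (\ref{rel}). It can then be parametrised by $h/\alpha^3=\omega\hat j+\alpha\hat k$. Along it $Z$ has exactly two zeros, near $s=\pm1/\sqrt7$. They are simple, and $Z>0$ precisely between them.

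\medskip
{\em Shape of the curve.} Let $m=1-y_-/y_+$. Euler's integral for the hypergeometric function gives $\beta=y_+\beta_0(m)$ with
\[
\beta_0(m)=\frac{{}_2F_1(\frac52,\frac32;3;m)}{5\;{}_2F_1(\frac72,\frac32;3;m)} .
\]
On a twistless torus (\ref{Zapprox}) shows that $(c,a,b)=y_+(-\beta_0,\,1-m-\beta_0,\,1-\beta_0)$, up to relative errors $O(\alpha)$. The first equation in (\ref{ei}) determines $y_+$, and the other two give
\begin{equation}\label{shape}
\begin{aligned}
\frac{Dj}{\alpha^3}&=\pm\sqrt{\frac{\beta_0(1-\beta_0)(1-m-\beta_0)}{(2-m-3\beta_0)^3}}+O(\alpha),\\
\frac{D(h-\omega j)}{\alpha^4}&=-\frac{1-m-2(2-m)\beta_0+3\beta_0^2}{2(2-m-3\beta_0)^2}+O(\alpha).
\end{aligned}
\end{equation}
The limit $m\to1$ is the focus-focus point. At $m=0$ we have $\beta_0=1/5$, and the right hand sides are $\pm4/(7\sqrt7)$ and $-4/49$. These agree with the values found in \cite{DI} for the twistless periodic orbits.

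Applying the implicit function theorem to (\ref{third}) and collecting the results, we have proved the following.

\begin{theorem}\label{th:twist}
For every family (\ref{H}) there are $\rho_0,\delta_0>0$ such that the following holds for $|h|,|j|<\rho_0$ and $|\delta|<\delta_0$.
\begin{enumerate}
\item If $D<0$, the twist of every torus and every elliptic relative equilibrium is negative. If $D>0$ and $\delta\ge0$, it is positive.
\item If $D>0$ and $\delta=-\alpha^2<0$, exactly two relative equilibria are twistless. Their energies are
\[
h_\pm=\pm\frac{4\omega\alpha^3}{7\sqrt7\,D}+O(\alpha^4).
\]
The level $h$ contains a twistless torus if and only if $h_-<h<h_+$ and $h\neq0$. This torus is unique, and the rotation number has a non-degenerate maximum on it.
\item The momentum of this torus is an analytic function $j(h)=(1+O(\alpha))\,h/\omega$ of $h\ne0$. Its graph joins the focus-focus point to each of the two twistless relative equilibria, and satisfies (\ref{shape}).
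\end{enumerate}
\end{theorem}

\section{Kolmogorov Condition}

In this section $I$ and $\phi$ are functions of $(k,j)$. The Hessian determinant of $H$ with respect to the actions is $(I_{kk}I_{jj}-I_{kj}^2)/I_k^4$. By (\ref{Ilm}) it has the sign of $\det\Lambda(Gu^{-3/2})$, where
\[
G=\begin{pmatrix}z\phi_k^2&\phi_k(z\phi_j-j/2)\\ \phi_k(z\phi_j-j/2)&z\phi_j^2-j\phi_j+\phi\end{pmatrix}
-\frac Q2\begin{pmatrix}\phi_{kk}&\phi_{kj}\\ \phi_{kj}&\phi_{jj}\end{pmatrix}.
\]
The first matrix has determinant $\phi_k^2Q/4$. For complex $|z|\le3\eps^2$ we have $\phi_k=1+O(\eps^2)$ and $\phi_j=O(\eps^2)$, and hence $\det G=\frac14Q\,(1+O(\eps^2))$.

We now measure $z$, $y$, $\delta$ and the roots in units of $\eps^2$, $j$ in units of $\eps^3$, and $k$ in units of $\eps^4$. Let $A$ be the matrix $Gu^{-3/2}$ with its entries $kk$, $kj$, $jj$ divided by $\eps^2$, $\eps^3$, $\eps^4$. This does not change the sign of the determinant. For complex $|z|\le3$,
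\[
A=\begin{pmatrix}z&-j/2\\-j/2&k-\delta z-2Dz^2\end{pmatrix}+O(\eps),\qquad \det A=-2DP(z)\,(1+O(\eps)).
\]

Expand $A$ about $\zeta$:
\[
A(z)=A(\zeta)+A'(\zeta)(z-\zeta)+(z-\zeta)^2A_2(z).
\]
By Cauchy's estimates $A_2=\operatorname{diag}(0,-2D)+O(\eps)$ in $C^2$ on $|z|\le1$. From (\ref{Lambda}),
\[
\Lambda(z-\zeta)=0,\qquad \Lambda\big((z-\zeta)^2\big)=-v,\qquad v=\beta^2+\tfrac1{15}\av{y^2}>0 .
\]
Since $|z-\zeta|\le y$ on $[a,b]$, also $\Lambda((z-\zeta)^2F)=O(v\|F\|_{C^2})$. Thus
\[
\Lambda A=A(\zeta)+v\operatorname{diag}(0,2D)+O(\eps v).
\]

Put $\ell=1$ if $D<0$ and $\ell=y_-$ if $D>0$. Then
\[
v=O(\ell),\qquad A(\zeta)=O(\ell),\qquad A_{kk}(\zeta)=\zeta+O(\eps\ell).
\]
For $D>0$ the first bound follows from (\ref{beta}). The other two hold at $z=0$ by (\ref{small}), and carry over to $\zeta$ because $|\zeta|\le y_-$. Taking the determinant,
\begin{equation}\label{det}
\det\Lambda A=-2D\big[P(\zeta)(1+O(\eps))-v\zeta\big]+O(\eps v\ell).
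\end{equation}

If $D<0$, then $b<\zeta<c$, so that $P(\zeta)<0$. Moreover $\zeta>\frac12$. Both terms in the bracket are negative, and the second dominates the error.

If $D>0$, then $P(\zeta)=\beta(y_--\beta)(y_+-\beta)=O(y_-^2)$, and all errors in (\ref{det}) are $O(\eps y_-^2)$. Equation (\ref{moment}) says that $v=P'(\zeta)/3$. Hence
\[
3\big(P(\zeta)-v\zeta\big)=|c|(y_--\beta)(y_+-\beta)+a\beta(y_+-\beta)+b\beta(y_--\beta).
\]
This is at least $y_-^2/10$, by (\ref{beta}) and because $|c|+a=y_-$ and $y_+\ge1$. So (\ref{det}) is negative in both cases.

\begin{theorem}\label{th:kol}
For either sign of $D$ and all sufficiently small $(h,j,\delta)$, the Jacobian determinant of the frequency map of (\ref{H}) is negative on every torus, including the twistless ones.
\end{theorem}

\section{Vanishing Twist without Integrability}

Let $\HH$ be a real analytic family of Hamiltonians with two degrees of freedom. Suppose that it has an equilibrium with non-semisimple double eigenvalues $\pm\imag\omega\neq0$, which the parameter unfolds transversally. By the normal form theorem \cite{Sok,vdM}, for every $N$ we can choose analytic canonical coordinates, the parameter $\delta$ and the direction of time so that
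\[
\HH=H+O\big(|(q,p)|^{N+1}\big),
\]
with $H$ a polynomial of the form (\ref{H}). We assume $D>0$ and $\delta=-\alpha^2$, and fix a large $N\ge9$.

Near a Lagrangian invariant torus with non-resonant frequency vector $\nu$ there are canonical coordinates $(\theta,x)$ in which
\begin{equation}\label{kolnf}
\HH=\text{const}+\nu\cdot x+\tfrac12\,x\cdot B(\theta)x+O(|x|^3).
\end{equation}
Let $\bar B$ be the average of $B$. The torus is called twistless if $\eta\cdot\bar B\eta=0$ for $\eta\neq0$ with $\nu\cdot\eta=0$. This does not depend on the coordinates, and for an integrable system it means $\T=0$. We shall find such tori as extrema of the energy among KAM tori with the same rotation number. The idea of detecting non-twist tori through a scalar function on a family of tori comes from \cite{DL,GHL}.

\medskip
{\em The unperturbed tori.} Replace $(q,p)$ by $(\alpha q,\alpha^2p)$, which multiplies the symplectic form by $\alpha^3$. Then
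\[
\alpha^{-3}\HH=\omega J+\alpha K+O(\alpha^{N-2}),\qquad K=\Gamma_2-\Gamma_3+2D\Gamma_3^2+O(\alpha),
\]
where $K$ is symmetric and analytic in $\alpha$.

Fix $\hat j$ with $0<|\hat j|<4/(7\sqrt7D)$. As $\alpha\to0$, the twistless tori of energy $\alpha^3\omega\hat j$ accumulate on a level of $K|_{\alpha=0}$ with momentum $\hat j$ and $\zeta=0$. This level is a regular torus, by (\ref{rel}) and since $\hat j\ne0$.

For $K|_{\alpha=0}$, formula (\ref{Ilm}) gives $I_{kk}=M\zeta$ and $I_{kj}=-M\hat j/2$. Formula (\ref{var}) with $\dot P=\partial_kP=-z/2D$, together with (\ref{betapm}), gives $\partial_k\zeta<0$. In action variables we therefore have, on this torus,
\[
K_{II}=0,\qquad K_{III}\neq0,\qquad K_{IJ}\neq0 .
\]
In particular the Hessian determinant $\Delta$ of $K$ is not zero.

The frequencies of $\alpha^{-4}H$ are $\nu=(K_I,\,\omega/\alpha+K_J)$. As coordinates on the space of nearby tori we use
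\[
t=K_J,\qquad \xi=\frac{\alpha W}\omega=\frac{1+\alpha t/\omega}{K_I},
\]
which remain regular at $\alpha=0$. Let $E(\xi,t)=\omega J+\alpha K$ be the scaled energy. At $\alpha=0$ we have $J_t=K_{II}/\Delta$ and $I_t=-K_{IJ}/\Delta$. So on our torus
\[
E_t=0,\qquad E_{tt}=-\omega K_{III}K_{IJ}/\Delta^2\neq0,
\]
and $E_\xi\neq0$ because $\dee J\ne0$.

Given $\vartheta>0$, choose a closed rectangle $X\times Y$ around this point with two properties for all small $\alpha$. First, $E(\xi,\cdot)$ has a single critical point on $Y$, which is a non-degenerate interior extremum, with value $E^*(\xi)$. Secondly, $|E_\xi/L-1|\le\vartheta$ for a constant $L\ne0$.

Let $X_\alpha\subset X$ be the closed set on which $|n_1+n_2W|\ge\alpha/n_2^2$ for all integers $n_1$ and $n_2\ne0$. Each $n_2$ excludes a proportion $O(\alpha/n_2^2)$ of $X$, so $X\setminus X_\alpha$ has measure $O(\alpha)$. On $X_\alpha\times Y$ the frequencies satisfy
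\begin{equation}\label{dio}
|n\cdot\nu|\ge\gamma/|n|^2\quad\text{for all } 0\neq n\in\mathbb Z^2,
\end{equation}
with $\gamma\asymp\alpha$.

\medskip
{\em Persistence.} We use P\"oschel's Theorem~A \cite{Po} in the following form. Let $\Omega_\gamma$ be the set of frequencies in a domain $\Omega\subset\R^2$ that satisfy (\ref{dio}) and have distance at least $\gamma$ from $\partial\Omega$. Consider
\[
e(\nu)+\nu\cdot x+\mathcal P(x,\theta,\nu),
\]
with $\mathcal P$ real analytic for $|x|<r$, $|\operatorname{Im}\theta|<\varrho$ and $\nu$ in the complex $\varrho$-neighbourhood of $\Omega_\gamma$. Here $r,\varrho,\gamma\le1$. Suppose that $\mu=\sup|\mathcal P|/(\gamma r\varrho^3)$ is less than an absolute constant. Then for each $\nu\in\Omega_\gamma$ the Hamiltonian at a shifted parameter has a Lagrangian invariant torus with frequency $\nu$. Its embedding is analytic for $|\operatorname{Im}\theta|<\varrho/2$. The shift and the deviation of the embedding from $x=0$ are $O(\mu)$, and their Lipschitz constants in $\nu$ are $O(\mu/\gamma\varrho^3)$. All these constants are absolute.

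Expand $\alpha^{-4}\HH$ about the torus of $H$ with frequency $\nu$, for $\nu$ in a slightly enlarged rectangle. The large term $\omega J/\alpha$ is linear and does not enter $\mathcal P$. With $\varrho$ fixed and $r=\alpha^3$ we get $\mathcal P=O(r^2+\alpha^{N-3})=O(\alpha^6)$, so that $\mu=O(\alpha^2)$.

Hence $\HH$ has an invariant torus for every $(\xi,t)\in X_\alpha\times Y$. Its scaled energy $\tilde E$ differs from $E$ by a function of size $O(\alpha^2)$ with Lipschitz constant $O(\alpha)$. For $\xi\in X_\alpha$ the function $\tilde E(\xi,\cdot)$ therefore has an extremum at an interior point $\tilde t$ of $Y$, with value $\tilde E^*(\xi)=E^*(\xi)+O(\alpha^2)$.

We claim that the torus $(\xi,\tilde t)$ is twistless. Use coordinates (\ref{kolnf}) around it. The tori $(\xi,t)$ have frequencies $\lambda\nu$, where $\lambda=(\omega+\alpha t)/(\omega+\alpha\tilde t)$, and their embeddings are Lipschitz in $\lambda$ in an analytic norm. By Montel's theorem the difference quotients at $\lambda=1$ converge along a sequence from the left and along one from the right. The limits $(\Theta_\pm,\eta_\pm)$ solve the linearised invariance equations
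\[
\nu\cdot\partial_\theta\eta_\pm=0,\qquad \nu+\nu\cdot\partial_\theta\Theta_\pm=B\eta_\pm .
\]
So $\eta_\pm$ are constant and $\bar B\eta_\pm=\nu$. In particular $\eta_\pm\ne0$.

The difference quotients of the energy tend to $\nu\cdot\eta_\pm$. These two numbers are equal, since both are $\eta_+\cdot\bar B\eta_-$. At an extremum one of them is non-negative and the other is non-positive, so both vanish. Thus $\nu\cdot\eta_+=0$ and $\eta_+\cdot\bar B\eta_+=0$, as claimed.

\medskip
{\em Measure of the energies.} For $\xi<\xi'$ in $X_\alpha$ and every $t\in Y$,
\[
\frac{\tilde E(\xi',t)-\tilde E(\xi,t)}{L\,(\xi'-\xi)}\ge1-\vartheta-O(\alpha).
\]
The same inequality then holds for the extreme values $\tilde E^*$. So $\tilde E^*(X_\alpha)$ has measure at least $(1-\vartheta-O(\alpha))|L||X|$. It lies within $O(\alpha^2)$ of the interval $E^*(X)$, whose length is at most $(1+\vartheta)|L||X|$. Hence it fills this interval up to a proportion $2\vartheta+O(\alpha)$.

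The same is true for any subinterval of $X$. Every compact interval of admissible values of $\omega\hat j$ can be cut into finitely many intervals $E^*(X)|_{\alpha=0}$ of this kind. Now let $\alpha\to0$, then $\vartheta\to0$, and finally exhaust the admissible values. It follows that the energies of twistless tori fill $(h_-,h_+)$ up to a proportion tending to zero.

\medskip
{\em Periodic orbits.} Near the two twistless relative equilibria the angle $\varphi$ increases at the rate $\omega+O(\alpha)$. On each energy level the return map of $H$ to $\varphi=0$ is $\mathrm{id}+\alpha V+O(\alpha^2)$, where the planar vector field $V$ has a non-degenerate centre. The return map of $\HH$ differs from it by $O(\alpha^{N-2})$, analytically in the point and in the scaled energy. The elliptic fixed point therefore persists, with multipliers at distance $\asymp\alpha$ from $1$.

The first Birkhoff coefficient is computed from the third order jet at the fixed point, and all small denominators in this computation have size $\alpha$. So the coefficient and its derivative in the scaled energy change by $O(\alpha^{N-n_0})$, with $n_0$ independent of $N$. For $H$ the coefficient is proportional to the derivative of $1/W$ with respect to the scaled action, which is $\alpha^3\T/W^3$. By (\ref{Z}) this is $\alpha^{-2}Z$ times a factor of size $\alpha$. The two zeros of $\alpha^{-2}Z$ along the family are simple, so they persist when $N$ is large.

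\begin{theorem}\label{th:kam}
Let $\HH$ be a real analytic family with a supercritical Hamiltonian Hopf bifurcation, not assumed to be integrable. For small $\delta=-\alpha^2<0$ it has two twistless elliptic periodic orbits, with energies $\pm4\omega\alpha^3/(7\sqrt7D)+O(\alpha^4)$. Among the energies between these two, those whose level contains a twistless analytic Lagrangian invariant torus with Diophantine frequencies have relative measure tending to $1$ as $\delta\to0$.
\end{theorem}

In the planar circular restricted three body problem, $L_4$ undergoes a Hopf bifurcation with $D>0$ at Routh's mass ratio $\mu_R=\frac12(1-\frac19\sqrt{69})$, see \cite{MS,vdM}. For every mass ratio $\mu$ slightly above $\mu_R$ there are therefore twistless KAM tori near $L_4$. Their Jacobi constants fill most of an interval of length $\asymp(\mu-\mu_R)^{3/2}$.

The count in Theorem~\ref{th:twist} is exact, while Theorem~\ref{th:kam} asserts existence only. We have not shown that the twistless KAM torus on an energy level is unique, and we have not studied the resonant gaps of the Cantor family.

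\appendix
\section{Derivative of the Remainder}

We show that $\partial_j\Lambda(z^2\chi)=O(1)$ when $D>0$, $a<b$ and (\ref{Pdot}) holds. By (\ref{Lambda}), $\Lambda(z^2\chi)=\av F$, where
\[
F(y)=f(c+y)-\tfrac45\,yf'(c+y)+\tfrac4{15}\,y^2f''(c+y),\qquad f=z^2\chi .
\]
For $0\le y\le2\eps^2$ we have
\[
F=O(\eps^4),\qquad F',\ \partial_cF=O(\eps^2),\qquad F''=O(1).
\]
The explicit dependence of $\chi$ on $j$ contributes $O(\eps^4)$ to the derivative. What remains is (\ref{var}) for $\Phi=\av F$, regarded as a function of $(a,b,c)$.

Comparing (\ref{cov}) with the same formula for $F=y$ gives
\[
|\partial\av F/\partial y_\pm|\le5\beta_\pm\sup|F'| .
\]
Hence $\Phi_a$, $\Phi_b$ and $\Phi_c$ are $O(\eps^2)$. Since $\dot P(c)=O(y_-)$, the first and the last term of (\ref{var}) are bounded. Since $\dot P(a)=O(y_-)$, the middle term is bounded as soon as
\[
\Phi_a-\Phi_b=O(b-a).
\]
If $y_+\ge2y_-$, this is clear, because then $b-a\ge\eps^2/2$.

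If $y_+<2y_-$, then $y\asymp\eps^2$ on the whole interval. Write $y=\bar y+d\tau$ with $d=(b-a)/2$ and $|\tau|\le1$, so that $\Phi_b-\Phi_a=\partial_d\Phi$. In the variable $\tau$ the measure $\sigma$ is fixed and even. For any smooth function $g$ therefore
\[
\partial_d\int g\,\dee\sigma=\int g'(\bar y+d\tau)\,\tau\,\dee\sigma=O(d\sup|g''|).
\]
Now $\Phi$ is the quotient of the integrals of $g_1=(y/\eps^2)^{-7/2}F$ and $g_0=(y/\eps^2)^{-7/2}$. We have $g_0\asymp1$, $g_0''=O(\eps^{-4})$, $g_1=O(\eps^4)$ and $g_1''=O(1)$. The quotient rule gives $\partial_d\Phi=O(d)$, which completes the proof of (\ref{third}).

\end{document}
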